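# Exact Worst-Case Generalization of the Gibbs Algorithm, from the Mean to All Exponential Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminian, Bu, Toni, Rodrigues and Wornell proved that the expected generalization error of the Gibbs algorithm equals the symmetrized KL information divided by the inverse temperature $\gamma$. We extend this identity to exponential moments of every positive order. We then determine the exact worst-case value of each moment, for every $\gamma$ and every number $n$ of independent samples with losses in $[0,1]$. In particular, the worst-case expected error is $\tanh(\gamma/4n)$, and the log-odds of the expected population and empirical risks differ by at most $\gamma/n$, half the differential privacy parameter. We also obtain the optimal tail exponent and a sharp threshold $\gamma=n\log n$ below which zero training error certifies generalization. For sub-Gaussian losses, we determine the worst case up to a third-order term.

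## I. Introduction

Information-theoretic analyses of generalization usually produce upper bounds [2]. For the Gibbs algorithm, Aminian et al. [1] found an equality: the expected generalization error is $I_{\rm SKL}(W;S)/\gamma$.

This equality leaves two questions open. It describes only the mean, although a learner draws one training set and one hypothesis. It also does not say how large the information term can be, and the bounds derived from it in [1] contain undetermined ratios of information measures. This paper addresses both questions.

### A. Problem Formulation

A *problem* consists of a law $P_S$ for the training set $S=(Z_1,\dots,Z_n)$, a probability measure $\pi$ on the hypotheses, and a measurable loss $\ell\ge0$. The empirical risk, population risk and generalization gap are
$$L_e(w,s)=\frac1n\sum_{i=1}^n\ell(w,z_i),\qquad L_p(w)=\mathbb E L_e(w,S),\qquad \Delta=L_p-L_e .$$
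We assume $L_p(w)<\infty$ for all $w$. For $\gamma>0$, the Gibbs algorithm draws $W$ from
$$P_{W|S=s}(dw)=\frac{e^{-\gamma L_e(w,s)}\,\pi(dw)}{V(s)},\qquad V(s)=\int e^{-\gamma L_e(w,s)}\,\pi(dw).$$
We write $\langle\cdot\rangle$ for the average under $P_{W|S}$. Risks without arguments are evaluated at $(W,S)$. For $t>0$, the *generalization error of order $t$* is
$$\overline{\rm gen}_t=\frac1t\,\mathbb E\log\langle e^{t\Delta}\rangle,$$
and $\overline{\rm gen}_0=\mathbb E\Delta$ is the usual expected generalization error.

Let $D$ be the KL divergence and $R_\alpha$ the Rényi divergence, with $R_1=D$. Let $Q(dw)\propto e^{-\gamma L_p(w)}\pi(dw)$, and put
$$I^\alpha_{\rm SKL}=\mathbb E\big[R_\alpha(P_{W|S}\|Q)+D(Q\|P_{W|S})\big].$$
By [1, Theorems 1 and 2], $I^1_{\rm SKL}$ equals the symmetrized KL information
$$I_{\rm SKL}(W;S)=D(P_{W,S}\|P_W\otimes P_S)+D(P_W\otimes P_S\|P_{W,S}).$$

Let $\mathcal B$ be the class of problems with $\ell\in[0,1]$ and independent, not necessarily identically distributed, samples. Throughout,
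$$\beta=\frac\gamma n,\qquad \tau(p)=\frac{pe^{-\beta}}{1-p+pe^{-\beta}} .$$
The map $\tau$ lowers $\operatorname{logit}p=\log\frac p{1-p}$ by $\beta$. For $\lambda\ge0$, define
$$\Phi_\lambda(p)=-\log\big(1-\tau(p)+\tau(p)e^{-\lambda}\big),\qquad \Lambda(\lambda)=\max_{0\le p\le1}\{\lambda p-\Phi_\lambda(p)\}.$$

### B. Contributions

Our main result, Theorem 1, states that
$$\overline{\rm gen}_t=\frac{I_{\rm SKL}^{1+t/\gamma}}{\gamma},\qquad \sup_{\mathcal B}\overline{\rm gen}_t=\frac nt\,\Lambda\Big(\frac tn\Big).$$
The first equality is a short computation, and its case $t=0$ is the identity of [1]. The second is the substantial part. It rests on a decoupling inequality for ratios of partition functions, and leads to the following results.

- Section II identifies the closure of the set of achievable pairs of expected empirical and population risk.
- Section III gives high-probability bounds whose temperature term is optimal for bounded losses and asymptotically optimal for sub-Gaussian losses.
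- Section IV gives the exact worst-case tail exponent, and the exact worst-case probability of interpolating the data without generalizing.

### C. Other Related Work

**Exact characterizations:** The identity of [1] has been extended to $\sigma$-finite priors [5], and exact expressions for general algorithms appear in [6]. These results concern the mean. Zhu and Bu [4] evaluate $I_{\rm SKL}(W;S)$ asymptotically, with the problem and $\gamma$ fixed and $n\to\infty$.

**Bounds for the Gibbs algorithm:** Bounds in expectation appear in [1], [3], and bounds in probability in [1], [7]–[10]. The closest to ours are Maurer's bounds on exponential moments [10]. The low-temperature bounds of [11], [12] use further information about the empirical loss landscape, so on easy data they can be smaller than any worst-case bound.

**Differential privacy:** On $\mathcal B$, the Gibbs algorithm is $2\beta$-differentially private [13]. Steinke, Nasr and Jagielski [15], refining [14], condition on the output of a private algorithm and compare it with randomized response. Their comparison is tight for general private algorithms, and here it gives a log-odds shift of $2\beta$. Our extremal example is also a form of randomized response. We show that the true shift is $\beta$, and that no comparison valid for each output separately can give this value.

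## II. Generalization Error of Every Order

**Theorem 1.** Let $n\ge1$ and $\gamma>0$.

(i) For every problem and every $t\ge0$,
$$\overline{\rm gen}_t=\frac{I_{\rm SKL}^{1+t/\gamma}}\gamma\in[0,\infty].\tag{1}$$

(ii) For every $t>0$,
$$\sup_{\mathcal B}\overline{\rm gen}_t=\sup_{\mathcal B}\frac1t\log\mathbb Ee^{t\Delta}=\frac nt\,\Lambda\Big(\frac tn\Big).\tag{2}$$
At $t=0$,
$$\sup_{\mathcal B}\overline{\rm gen}_0=\sup_{\mathcal B}\frac{I_{\rm SKL}(W;S)}\gamma=\tanh\frac\gamma{4n}.\tag{3}$$
The suprema are approached by finite i.i.d. problems with zero-one loss.

The upper bounds in (ii) follow from an inequality for the two risks jointly.

**Theorem 2.** For every problem in $\mathcal B$, every $\lambda>0$ and every $p\in[0,1]$,
$$\mathbb E\exp\Big(n\big[\Phi_\lambda(p)+\Phi'_\lambda(p)(L_p-p)-\lambda L_e\big]\Big)\le1.\tag{4}$$
The supremum of the left side over $\mathcal B$ is $1$.

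*Sketch of Proof:* Keep each sample independently with probability $(1-e^{-\beta})/(1-e^{-\beta-\lambda})$, and weight the retained losses by $\beta+\lambda$ instead of $\beta$. The average of the resulting partition functions is at most $V(S)$. Each of them depends only on its own subsample. A conditional Cauchy–Schwarz argument then shows that a quantity $m$ dominating the left side of (4) satisfies $m\le\sqrt m$. Appendices A and B contain the full proofs of both theorems. ∎

### A. General Properties

**Achievable risks:** Put $r_e=\mathbb EL_e$ and $r_p=\mathbb EL_p$. Let $\mathrm{kl}$ denote the KL divergence between Bernoulli laws.

**Corollary 1** (proved in Appendix B). The closure of the set of pairs $(r_e,r_p)$ arising in $\mathcal B$ is
$$\{(q,p)\in[0,1]^2:\ \tau(p)\le q\le p\}.$$
In particular, when $0<r_p<1$,
$$0\le\operatorname{logit}r_p-\operatorname{logit}r_e\le\gamma/n .\tag{5}$$

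**A substitute for the chain rule:** The lack of a chain rule for $I_{\rm SKL}$ is noted in [1] as an obstacle to single-sample bounds. Multiplying (5) by $n(r_p-r_e)$ and using (1) nevertheless gives
$$I_{\rm SKL}(W;S)\ge n\big[\mathrm{kl}(r_e\|r_p)+\mathrm{kl}(r_p\|r_e)\big].$$

**Negative orders:** The density $dP_{W|S}/dQ$ is proportional to $e^{\gamma\Delta}$. By Chebyshev's association inequality, $\Delta$ is stochastically larger under $P_{W,S}$ than under $Q\otimes P_S$. The worst case for $t<0$ is therefore a hypothesis that ignores the data.

### B. Example: Memorization

Let the samples be i.i.d. uniform on $\{1,\dots,N\}$. Take
$$w\in\{0,1\}^N,\qquad \ell(w,z)=w_z,\qquad \pi=\mathrm{Bern}(p)^{\otimes N}.$$
The samples are distinct with probability at least $1-n^2/N$. Given any such $S$, the coordinates of $W$ are independent, with law $\mathrm{Bern}(\tau(p))$ at the $n$ sampled positions and $\mathrm{Bern}(p)$ elsewhere. Hence, as $N\to\infty$,
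$$(L_p,\ nL_e)\ \Longrightarrow\ \big(p,\ \mathrm{Bin}(n,\tau(p))\big),\tag{6}$$
both unconditionally and conditionally on any training set with distinct entries. Since the risks are bounded, the left side of (4) tends to $1$.

**Remark 1 (Conditioning on the Output).** Take i.i.d. samples, $w,z\in\{0,1\}$ and $\ell(w,z)=\mathbf 1\{w\ne z\}$. As $\pi(1)\to0$, the function $s\mapsto P_{W|S=s}(1)$ becomes proportional to $e^{-2\gamma L_e(1,s)}$. Given $W=1$, the log-odds of an error are then shifted by $2\beta$. Averaging over the output is thus essential in (4).

## III. Tighter Generalization Error Upper Bounds

The proofs for this section are in Appendices C and D.

### A. High-Probability Upper Bound

Define
$$K(q,p)=\sup_{\lambda\ge0}\{\Phi_\lambda(p)-\lambda q\},\qquad J(x)=\min_{x\le p\le1}K(p-x,p).$$
Thus $K(q,p)=\mathrm{kl}(q\|\tau(p))$ for $0\le q\le\tau(p)$. It vanishes for $q\ge\tau(p)$ and is infinite for $q<0$.

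**Corollary 2.** For every problem in $\mathcal B$, all $x\in(0,1)$ and all $p,q\in[0,1]$,
$$\mathbb P(\Delta\ge x)\le e^{-nJ(x)},\qquad \mathbb P(L_e\le q,\ L_p\ge p)\le e^{-nK(q,p)}.\tag{7}$$
For $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\Delta\le\tanh\frac\gamma{4n}+\sqrt{\frac{\log(1/\delta)}{2n}}.\tag{8}$$
The same statements hold for the posterior averages $\langle\Delta\rangle$, $\langle L_e\rangle$ and $\langle L_p\rangle$.

### B. PAC-Bayesian Upper Bound

Let $\xi_n=\sum_{k=0}^n\binom nk(k/n)^k(1-k/n)^{n-k}$. Then $\xi_n\le n+1$, and $\xi_n\le2\sqrt n$ for $n\ge8$ [17].

**Theorem 3.** Suppose that the samples are i.i.d. and $\ell\in[0,1]$. With probability at least $1-\delta$ over $(W,S)$,
$$K(L_e,L_p)\le\frac{\log(\xi_n/\delta)}n.\tag{9}$$
If $n\ge2$, then with probability at least $1-\delta$ over $S$, all probability measures $\rho$ on the hypotheses satisfy
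$$K(\mathbb E_\rho L_e,\mathbb E_\rho L_p)\le\frac{D(\rho\|P_{W|S})+\log(n\xi_n/\delta)}{n-1}.\tag{10}$$

The right side of (9) has no complexity term. The temperature enters only through the map $\tau$ inside $K$.

### C. Sub-Gaussian Losses

Let $\mathcal G_\sigma$ be the class of problems with independent samples in which $\ell(w,Z_i)$ is $\sigma$-sub-Gaussian for all $w$ and $i$. The Gibbs algorithm need not be differentially private on this class. The letter $C$ denotes universal constants.

**Theorem 4.** If $\lambda>0$ and $\varepsilon=\sigma(\beta+\lambda)\le1/4$, then
$$\Big|\sup_{\mathcal G_\sigma}\frac1n\log\mathbb Ee^{\lambda n\Delta}-\sigma^2\Big(\beta\lambda+\frac{\lambda^2}2\Big)\Big|\le C\varepsilon^3.\tag{11}$$
If $\eta=\sigma\beta+\sqrt{2\log(1/\delta)/n}\le1/8$, then for every problem in $\mathcal G_\sigma$, with probability at least $1-\delta$,
$$\Delta\le(1+C\sqrt\eta)\Big(\frac{\sigma^2\gamma}n+\sigma\sqrt{\frac{2\log(1/\delta)}n}\Big).\tag{12}$$

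**Remark 2 (Previous Results).** The table compares the temperature-dependent terms.

| Quantity | Earlier bound | This paper |
|---|---|---|
| Mean, $\ell\in[0,1]$ | $\beta/2$ [3] | $\tanh(\beta/4)$ |
| Single draw, $\ell\in[0,1]$ | $\beta$ [10] | $\tanh(\beta/4)$ |
| Log-odds shift | $2\beta$, by privacy [13]–[15] | $\beta$ |
| Single draw, sub-Gaussian | $2\sigma^2\beta$ [10] | $(1+C\sqrt\eta)\,\sigma^2\beta$ |

For $\ell\in[0,1]$, [1, Theorem 5] bounds the mean by $\beta/(2(1+C_I))$, where $C_I$ depends on the problem and only $C_I=0$ is guaranteed. The constant $1/4$ appears in [4] as a limit for fixed $\gamma$ and a fixed problem. Equation (3) holds for all $n$ and $\gamma$ and cannot be improved for any of them.

## IV. Asymptotic Behavior at Low Temperature

We now let $\gamma$ grow with $n$. Both propositions are proved in Appendix E.

**Proportional regime:** When $\gamma/n$ is fixed, the exponent in (7) is exact.

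**Proposition 1.** Fix $\beta>0$ and $x\in(0,1)$, and let $\gamma=\beta n$. Then
$$\lim_{n\to\infty}\frac1n\log\sup_{\mathcal B}\mathbb P(\Delta\ge x)=-J(x).$$

**Interpolation regime:** At zero training error, the worst-case probability itself can be computed.

**Proposition 2.** For all $n$, $\gamma$ and $p\in(0,1)$,
$$\sup_{\mathcal B}\mathbb P(L_e=0,\ L_p\ge p)=\Big(1+\frac p{1-p}\,e^{-\gamma/n}\Big)^{-n}.$$

For $\gamma=n(\log n+b)$, the right side tends to $\exp(-pe^{-b}/(1-p))$. More generally, it tends to zero if and only if $\log n-\gamma/n\to\infty$. This is therefore the exact range in which zero training error certifies small population risk uniformly over $\mathcal B$.

## V. Conclusion

For bounded losses and independent samples, the memorization problems are extremal for the symmetrized KL information and for every positive exponential moment of the generalization gap. For sub-Gaussian losses they are extremal up to a third-order term. We have not determined the exact worst case in that class when $\sigma\gamma/n$ is of order one.

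## Appendix A: Decoupling Inequalities

In this appendix the samples are independent. For $A\subseteq\{1,\dots,n\}$, write $S_A=(Z_i)_{i\in A}$.

**Lemma 1.** Let $u_A(w,s)\ge0$ be measurable, and let $a_A\ge0$ satisfy $\sum_Aa_A^2=1$. Put
$$F_A=\int\mathbb E[u_A(w,S)^2\mid S_A]\,\pi(dw).$$
Suppose that $F=F(S)$ is almost surely finite, is bounded below by a positive constant, and satisfies $F\ge\sum_AF_A$. Then
$$\mathbb E\Big[\frac1F\int\Big(\sum_Aa_Au_A\Big)^2d\pi\Big]\le1.$$

*Proof:* Fix $k>0$, and set
$$U=\min\Big\{k,\sum_Aa_Au_A\Big\},\qquad H=\int U^2d\pi,\qquad m=\mathbb E[H/F]<\infty.$$
Cauchy–Schwarz for the product of $\pi$ and the conditional law of $S$ given $S_A$ yields
$$\mathbb E\Big[\int\frac{u_AU}F\,d\pi\ \Big|\ S_A\Big]\le\Big(F_A\,\mathbb E[H/F^2\mid S_A]\Big)^{1/2}.$$
By Jensen's inequality, and because $F_A$ is a function of $S_A$, the right side has expectation at most $(\mathbb E[F_AH/F^2])^{1/2}$. Now use $U^2\le U\sum_Aa_Au_A$, followed by Cauchy–Schwarz over $A$:
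$$m\le\sum_Aa_A\Big(\mathbb E\frac{F_AH}{F^2}\Big)^{1/2}\le\Big(\mathbb E\frac{H\sum_AF_A}{F^2}\Big)^{1/2}\le\sqrt m.$$
Hence $m\le1$. Let $k\to\infty$ and apply monotone convergence. ∎

This argument is in the spirit of the Schur test. It was suggested by the inequality $\mathbb E[g/Tg]\le1$ for a positive function $g$ and a positive semidefinite Markov operator $T$. On a finite space, that inequality follows from the maximum diversity theorem of Leinster and Meckes [16].

**Lemma 2.** Let $g_i=g_i(w,Z_i)\ge0$ satisfy $\mathbb Eg_i(w,Z_i)\le M_i(w)$, where the functions $M_i$ are positive and bounded. Fix $\kappa\in(0,1)$ and $M>0$, and put $B=\kappa+(1-\kappa)/M$ and $\theta=\kappa/B$. Then
$$\mathbb E\,\frac{\int\prod_ig_i\,(M/M_i)^{1-\theta}\,d\pi}{\int\prod_i(\kappa g_i+1-\kappa)\,d\pi}\le B^{-n}.$$

*Proof:* Take $a_A^2=\theta^{|A|}(1-\theta)^{n-|A|}$ and
$$u_A^2=\prod_{i\in A}\kappa g_i\prod_{i\notin A}\frac{(1-\kappa)g_i}{M_i}.\tag{13}$$
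By independence,
$$\sum_A\mathbb E[u_A^2\mid S_A]\le\prod_i(\kappa g_i+1-\kappa).\tag{14}$$
We may therefore take $F$ in Lemma 1 to be the denominator in the statement, which is integrable and at least $(1-\kappa)^n$. Since $\kappa=\theta B$ and $1-\kappa=(1-\theta)BM$,
$$\Big(\sum_Aa_Au_A\Big)^2=B^n\prod_ig_i\Big(\theta+(1-\theta)\sqrt{M/M_i}\Big)^2\ge B^n\prod_ig_i\,(M/M_i)^{1-\theta},$$
by the weighted AM–GM inequality. Lemma 1 completes the proof. ∎

## Appendix B: Generalization Error of Every Order

Put $c=1-e^{-\beta}$ and $c_\lambda=1-e^{-\beta-\lambda}$. Then
$$\Phi_\lambda(p)=\log\frac{1-cp}{1-c_\lambda p},\qquad\Phi_\lambda'(p)=\frac{c_\lambda-c}{(1-cp)(1-c_\lambda p)}.\tag{15}$$
In particular, $\Phi_\lambda$ is nondecreasing and convex on $[0,1]$.

*Proof of Theorem 2:* Let $p_i(w)=\mathbb E\ell(w,Z_i)$. We apply Lemma 2 with
$$g_i=e^{-(\beta+\lambda)\ell(w,Z_i)},\quad M_i=1-c_\lambda p_i,\quad M=1-c_\lambda p,\quad\kappa=c/c_\lambda .\tag{16}$$
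The condition $\mathbb Eg_i\le M_i$ holds by convexity of the exponential.

The function $x\mapsto\kappa e^{-\lambda x}+(1-\kappa)e^{\beta x}$ is convex. It equals $1$ at $x=0$, and it equals $e^\beta(1-\kappa c_\lambda)=1$ at $x=1$. It is thus at most $1$ on $[0,1]$, so
$$\kappa g_i+1-\kappa\le e^{-\beta\ell(w,Z_i)}.\tag{17}$$
Hence the denominator in Lemma 2 is at most $V(S)$.

Next, $B=(1-cp)/M=e^{\Phi_\lambda(p)}$ and $1-\theta=(1-\kappa)/(1-cp)$. The inequality $\log y\ge1-1/y$ and (15) give
$$(1-\theta)\log\frac M{M_i}\ge(1-\theta)\frac{c_\lambda(p_i-p)}M=\Phi'_\lambda(p)(p_i-p).$$
Since $\sum_ip_i=nL_p$, Lemma 2 implies
$$\mathbb E\Big[\frac1{V(S)}\int e^{-\gamma L_e}\,e^{n\Phi'_\lambda(p)(L_p-p)-n\lambda L_e}\,d\pi\Big]\le e^{-n\Phi_\lambda(p)},$$
which is (4). Sharpness follows from (6). ∎

*Proof of Theorem 1(i):* Let $\Psi(u)=\log\mathbb E_Qe^{u\Delta}$ and $\bar\Delta=\mathbb E_Q\Delta$, both functions of $S$. The number $\Psi(\gamma)$ is finite because $0<V(S)\le1$. Also $\mathbb E_QL_p<\infty$, since $xe^{-\gamma x}$ is bounded on $[0,\infty)$. By Tonelli's theorem, $\bar\Delta$ is integrable with mean zero.

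From $dP_{W|S}/dQ=e^{\gamma\Delta-\Psi(\gamma)}$ we obtain, for $\alpha=1+t/\gamma>1$,
$$D(Q\|P_{W|S})=\Psi(\gamma)-\gamma\bar\Delta,\qquad R_\alpha(P_{W|S}\|Q)=\frac\gamma t\log\langle e^{t\Delta}\rangle-\Psi(\gamma).$$
For $t=0$, the second identity is replaced by $D(P_{W|S}\|Q)=\gamma\langle\Delta\rangle-\Psi(\gamma)$. Add the two identities and average over $S$. ∎

*Proof of Corollary 1:* Take $p=r_p$ in (4). Jensen's inequality gives $\Phi_\lambda(r_p)\le\lambda r_e$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives $\tau(r_p)\le r_e$. The inequality $r_e\le r_p$ follows from (1).

Conversely, replace the loss in Section II-B by $aw_z+(1-a)p$, where $a\in[0,1]$. As $N\to\infty$,
$$r_p\to p,\qquad r_e\to\frac{ape^{-a\beta}}{1-p+pe^{-a\beta}}+(1-a)p.$$
The last expression moves continuously from $p$ to $\tau(p)$ as $a$ goes from $0$ to $1$. ∎

*Proof of Theorem 1(ii):* Let $\lambda=t/n$, and let $p$ attain the maximum defining $\Lambda(\lambda)$. First-order optimality gives $(\lambda-\Phi'_\lambda(p))(y-p)\le0$ for all $y\in[0,1]$, also when $p$ is an endpoint. Therefore
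$$\lambda L_p-\Lambda(\lambda)\le\Phi_\lambda(p)+\Phi'_\lambda(p)(L_p-p).$$
Jensen's inequality and (4) now give
$$\overline{\rm gen}_t\le\frac1t\log\mathbb Ee^{t\Delta}\le\frac nt\Lambda(\lambda).$$
In the memorization problem with this $p$, the conditional form of (6) and the bound $|\Delta|\le1$ show that $\overline{\rm gen}_t\to\frac nt(\lambda p-\Phi_\lambda(p))$. This proves (2).

By Corollary 1, the supremum in (3) is $\max_p\{p-\tau(p)\}$, and by (6) it is approached by memorization. The function $p-\tau(p)$ is concave. Its derivative vanishes at $p=(1+e^{-\beta/2})^{-1}$, where its value is $\tanh(\beta/4)$. ∎

## Appendix C: Upper Bounds for Bounded Losses

*Proof of Corollary 2:* By (2) and Markov's inequality, $-\frac1n\log\mathbb P(\Delta\ge x)$ is at least
$$\sup_{\lambda\ge0}\{\lambda x-\Lambda(\lambda)\}=\sup_{\lambda\ge0}\ \min_{0\le p\le1}\{\Phi_\lambda(p)-\lambda(p-x)\}.$$
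The last expression in braces is continuous, concave in $\lambda$ and convex in $p$, and $p$ ranges over a compact interval. By the minimax theorem, the value is $\min_pK(p-x,p)=J(x)$.

On the event $\{L_e\le q,\ L_p\ge p\}$, the exponent in (4) is at least $n(\Phi_\lambda(p)-\lambda q)$, because $\Phi'_\lambda\ge0$. Markov's inequality and optimization over $\lambda$ give the second bound in (7).

Hoeffding's lemma gives $\Phi_\lambda(p)\ge\lambda\tau(p)-\lambda^2/8$, so $\Lambda(\lambda)\le\lambda\tanh(\beta/4)+\lambda^2/8$. Markov's inequality with $\lambda=\sqrt{8\log(1/\delta)/n}$ yields (8).

All the exponents used here are affine in $(L_e,L_p)$. By Jensen's inequality, the same moment bounds hold for the posterior averages. ∎

*Proof of Theorem 3:* Let $\lambda(w)\in[0,\infty)$ be measurable. Define $g_i$, $M_i$ and $\kappa$ by (16) with $\lambda=\lambda(w)$ and $p_i=L_p(w)$, and define $u_A$ by (13). Inequalities (14) and (17) hold for each $w$, including when $\kappa=1$. Lemma 1 therefore applies with $F=V(S)$.

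Write $\phi=\Phi_{\lambda(w)}(L_p(w))$ and $b_\theta(A)=\theta^{|A|}(1-\theta)^{n-|A|}$. Since $\kappa+(1-\kappa)/M_i=e^\phi$,
$$u_A^2=e^{n\phi}\,b_{\theta(w)}(A)\prod_ig_i,\qquad\theta(w)=\kappa e^{-\phi}\in[0,1].$$
Choose Shtarkov's weights [18], $a_A^2=\max_\theta b_\theta(A)/\xi_n$, which sum to one. Then
$$\sum_Aa_A\sqrt{b_{\theta(w)}(A)}\ge\xi_n^{-1/2}\sum_Ab_{\theta(w)}(A)=\xi_n^{-1/2}.$$
Lemma 1 gives
$$\mathbb E\exp\big(n[\Phi_{\lambda(W)}(L_p)-\lambda(W)L_e]\big)\le\xi_n.\tag{18}$$

Fix $x>0$. If $L_p(w)<1$ and $K(0,L_p(w))>x$, let $q(w)\in(0,\tau(L_p(w)))$ solve $K(q,L_p(w))=x$, and set
$$\lambda(w)=\operatorname{logit}\tau(L_p(w))-\operatorname{logit}q(w).$$
This value attains the supremum defining $K(q(w),L_p(w))$. For such $w$, the event $K(L_e,L_p)>x$ implies $L_e<q(w)$, so the exponent in (18) exceeds $nx$.

For all other $w$, set $\lambda(w)=0$. The event is then null: either $K(\cdot,L_p(w))\le x$ on $[0,1]$, or $L_p(w)=1$ and $L_e=1$ almost surely. Markov's inequality gives
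$$\mathbb P\big(K(L_e,L_p)>x\big)\le\xi_ne^{-nx},$$
which proves (9).

The passage to (10) is standard [9], [19]. Integrating the tail bound gives
$$\mathbb Ee^{(n-1)K(L_e,L_p)}\le1+(n-1)\xi_n\le n\xi_n .$$
Thus $\langle e^{(n-1)K(L_e,L_p)}\rangle\le n\xi_n/\delta$ with probability at least $1-\delta$. On this event, the Donsker–Varadhan inequality gives, for all $\rho$,
$$(n-1)\,\mathbb E_\rho K(L_e,L_p)\le D(\rho\|P_{W|S})+\log(n\xi_n/\delta).$$
The function $K$ is a supremum of jointly convex functions, so Jensen's inequality yields (10). ∎

## Appendix D: Sub-Gaussian Losses

*Proof of Theorem 4:* By rescaling, assume $\sigma=1$. Put $X_i(w)=\mathbb E\ell(w,Z_i)-\ell(w,Z_i)$. Then $n\Delta=\sum_iX_i$, and $dP_{W|S}/dQ$ is proportional to $e^{\beta\sum_iX_i}$. Set
$$r=1-\varepsilon,\quad\lambda'=\lambda/r,\quad\varepsilon'=\beta+\lambda',\quad\kappa=\beta/\varepsilon',\quad h=r/\varepsilon.$$
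These satisfy $\varepsilon'\le\varepsilon/r\le1/3$, $h\ge3$ and $h\varepsilon'\le1$. Let
$$\psi(y)=\log(1-\kappa+\kappa e^y)-\kappa y,\qquad Y_i=\psi(\varepsilon'X_i).$$

*Step 1: Decoupling.* Apply Lemma 2 with $Q$ in place of $\pi$, with $g_i=e^{\varepsilon'X_i}$, and with $M_i=M=e^{\varepsilon'^2/2}$. Here $\kappa g_i+1-\kappa=e^{\beta X_i+Y_i}$, and $B\ge M^{-(1-\kappa)}$ by AM–GM. Hence the ratio
$$T=\frac{\langle e^{\lambda'\sum_iX_i}\rangle}{\langle e^{\sum_iY_i}\rangle}$$
satisfies $\mathbb ET\le e^{n\lambda'\varepsilon'/2}$. The inequalities of Jensen and Hölder give
$$\mathbb Ee^{\lambda n\Delta}\le\mathbb E\big[T^r\langle e^{\sum_iY_i}\rangle^r\big]\le(\mathbb ET)^r\big(\mathbb E\langle e^{h\sum_iY_i}\rangle\big)^\varepsilon.\tag{19}$$

*Step 2: The correction term.* The function $\psi$ is the cumulant generating function of a centered Bernoulli variable. Hoeffding's lemma gives $0\le\psi(y)\le y^2/8$. Since $|\psi'''|\le1/4$, we also have $\psi(y)\le\kappa(1-\kappa)y^2/2+|y|^3$.

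For fixed $w$, sub-Gaussianity gives $\mathbb EX_i^2\le1$, $\mathbb E|X_i|^3\le C$ and $\mathbb E[X_i^4e^{X_i^2/8}]\le C$. As $\kappa(1-\kappa)\varepsilon'^2=\beta\lambda'$, it follows that
$$\mathbb EY_i\le\beta\lambda'/2+C\varepsilon^3.$$
Moreover, $0\le3hY_i\le3\varepsilon'X_i^2/8\le X_i^2/8$. The inequality $e^y\le1+y+y^2e^y$ for $y\ge0$ then gives
$$\log\mathbb Ee^{3hY_i}\le3h\,\mathbb EY_i+C\varepsilon^2.$$

By Jensen's inequality, $(\mathbb E_Qe^{\beta\sum_iX_i})^{-1}\le\mathbb E_Qe^{-\beta\sum_iX_i}$. Using independence, we obtain
$$\mathbb E\langle e^{h\sum_iY_i}\rangle\le\iint\prod_i\mathbb E\,e^{hY_i(w)+\beta X_i(w)-\beta X_i(w')}\,Q(dw)\,Q(dw').$$
Hölder's inequality with three equal exponents bounds each factor by $(\mathbb Ee^{3hY_i(w)})^{1/3}e^{3\beta^2}$. Therefore
$$\frac1n\log\mathbb E\langle e^{h\sum_iY_i}\rangle\le h\Big(\frac{\beta\lambda'}2+C\varepsilon^3\Big)+C\varepsilon^2.$$

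*Step 3: Conclusion.* Substituting into (19), with $\varepsilon h=r$ and $r\lambda'=\lambda$, gives
$$\frac1n\log\mathbb Ee^{\lambda n\Delta}\le\frac{\lambda(\beta+\lambda')}2+\frac{\beta\lambda}2+C\varepsilon^3\le\beta\lambda+\frac{\lambda^2}2+C\varepsilon^3.$$

For the lower bound, use the memorization problem with $p=1/2$ and loss $2w_z$, which is $1$-sub-Gaussian for every $w$. As $N\to\infty$, the left side tends to
$$\log\cosh(\beta+\lambda)-\log\cosh\beta=\beta\lambda+\lambda^2/2+O(\varepsilon^4).$$
This proves (11).

For (12), put $d=\sqrt{2\log(1/\delta)/n}$ and $\lambda=d+\eta^{3/2}$, so that $\varepsilon\le2\eta\le1/4$. By Markov's inequality, with probability at least $1-\delta$,
$$\Delta\le\beta+\frac\lambda2+\frac{d^2}{2\lambda}+\frac{C\varepsilon^3}\lambda\le\beta+d+C\eta^{3/2}.$$
Since $\eta=\beta+d$, this is (12). ∎

## Appendix E: Asymptotic Behavior

*Proof of Proposition 1:* The upper bound is (7). For $p\in(x,1)$, (6) and the portmanteau theorem give
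$$\sup_{\mathcal B}\mathbb P(\Delta\ge x)\ge\mathbb P\big(\mathrm{Bin}(n,\tau(p))<n(p-x)\big).$$
By Cramér's theorem, the right side is $\exp(-nK(p-x,p)+o(n))$. The function $p\mapsto K(p-x,p)$ is continuous on $[x,1)$ and infinite at $1$, so its infimum over $(x,1)$ is $J(x)$. ∎

*Proof of Proposition 2:* The stated value equals $(1-\tau(p))^n=e^{-nK(0,p)}$, so (7) gives the upper bound. For the lower bound, use the memorization problem with parameter $p'>p$. By (6), the probability tends to $(1-\tau(p'))^n$ as $N\to\infty$. Let $p'\downarrow p$. ∎

## References

[1] G. Aminian, Y. Bu, L. Toni, M. R. D. Rodrigues, and G. W. Wornell, "Information-theoretic characterizations of generalization error for the Gibbs algorithm," *IEEE Trans. Inf. Theory*, 2024; arXiv:2210.09864.

[2] A. Xu and M. Raginsky, "Information-theoretic analysis of generalization capability of learning algorithms," *NeurIPS*, 2017.

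[3] M. Raginsky, A. Rakhlin, M. Tsao, Y. Wu, and A. Xu, "Information-theoretic analysis of stability and bias of learning algorithms," *IEEE ITW*, 2016.

[4] Y. Zhu and Y. Bu, "Information-theoretic analysis of the Gibbs algorithm: An individual sample approach," arXiv:2410.12623.

[5] S. M. Perlaza, G. Bisson, I. Esnaola, A. Jean-Marie, and S. Rini, "Empirical risk minimization with relative entropy regularization," arXiv:2211.06617.

[6] S. M. Perlaza and X. Zou, "The method of gaps: Exact expressions for the generalization error of supervised learning algorithms," arXiv:2411.12030; corrections in arXiv:2610.26245.

[7] O. Catoni, *PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning*. IMS, 2007.

[8] G. Lever, F. Laviolette, and J. Shawe-Taylor, "Tighter PAC-Bayes bounds through distribution-dependent priors," *Theor. Comput. Sci.*, 2013.

[9] O. Rivasplata, I. Kuzborskij, C. Szepesvári, and J. Shawe-Taylor, "PAC-Bayes analysis beyond the usual bounds," *NeurIPS*, 2020.

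[10] A. Maurer, "Generalization of Hamiltonian algorithms," arXiv:2405.14469.

[11] A. Maurer, "Generalization of the Gibbs algorithm with high probability at low temperatures," arXiv:2502.11071.

[12] A. Maurer, E. Mirzaei, and M. Pontil, "Generalization of Gibbs and Langevin Monte Carlo algorithms in the interpolation regime," *ICML*, 2026; arXiv:2510.06028.

[13] F. McSherry and K. Talwar, "Mechanism design via differential privacy," *FOCS*, 2007.

[14] C. Jung, K. Ligett, S. Neel, A. Roth, S. Sharifi-Malvajerdi, and M. Shenfeld, "A new analysis of differential privacy's generalization guarantees," *ITCS*, 2020.

[15] T. Steinke, M. Nasr, and M. Jagielski, "Privacy auditing with one (1) training run," *NeurIPS*, 2023; arXiv:2305.08846.

[16] T. Leinster and M. W. Meckes, "Maximizing diversity in biology and beyond," *Entropy*, 2016.

[17] A. Maurer, "A note on the PAC Bayesian theorem," arXiv:cs/0411099.

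[18] Yu. M. Shtarkov, "Universal sequential coding of single messages," *Probl. Inf. Transm.*, 1987.

[19] D. McAllester, "Simplified PAC-Bayesian margin bounds," *COLT*, 2003.
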